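# Simultaneous near-best polynomial approximation in Sobolev spaces with Jacobi-type weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved a simultaneous approximation theorem in $L^p$ with the weight $(1-x)^\alpha(1+x)^\beta$, assuming that $\alpha=0$ or $\beta=0$. We remove this assumption and strengthen the conclusion. For all $\alpha,\beta>-1$ and $1\le p\le\infty$, one polynomial of degree at most $n$ is a near-best approximation in every derivative up to order $s$. The same holds on every bounded convex domain in $\mathbb R^d$, for a class of weights that contains the classical weights on the ball, simplex and cube. For $p=2$, and for Jacobi weights on the interval with $1<p<\infty$, the polynomial is given by an explicit linear projection.

## 1. Introduction

### 1.1 Known results

Let $\Pi_n$ be the space of polynomials of total degree at most $n$, with $\Pi_{-1}=\{0\}$. Write $\|\cdot\|$ for the norm of $L^p(w)$, which is the unweighted supremum norm if $p=\infty$. Put $E_n(f)=\inf_{Q\in\Pi_n}\|f-Q\|$.

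Let $w=w_{\alpha,\beta}=(1-x)^\alpha(1+x)^\beta$ on $(-1,1)$, with $\alpha,\beta>-1$. Xu [20, Theorem 1.2] proved that for $f\in W^s_p(w)$ there is $P\in\Pi_{2n}$ with
$$
\|f^{(k)}-P^{(k)}\|\le C\,n^{k-s}E_n(f^{(s)}),\qquad 0\le k\le s, \tag{1.1}
$$
**provided that $\alpha=0$ or $\beta=0$**. He also treats $s=1$ with $\min(\alpha,\beta)<p/2-1$. For general $\alpha,\beta$ he obtains (1.1) without the factor $n^{k-s}$ [20, Theorem 1.1].

The closest other results that I know are the following.

* **The interval.** For unweighted estimates of this type see Kilgore [13] and Kopotun [14]. Guo and Wang [11] give rates for Jacobi weights when $p=2$. Kopotun, Leviatan and Shevchuk [15] prove direct and inverse theorems for Jacobi weights, in which the $k$-th derivative carries the additional factor $(1-x^2)^{k/2}$.
* **Several variables.** Simultaneous approximation at the optimal rate is known on the unweighted ball for $1<p<\infty$ (Li and Xu [16]). It is known on the unweighted triangle for $p=2$ and derivatives of order at most two (Xu [21]). Figueroa [10] treats the ball with weight $(1-|x|^2)^\alpha$, for $p=2$ and derivatives of order at most one.
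* **Projections.** Polynomial projections bounded in both unweighted $L^2$ and $H^1$, uniformly in the degree, are known for tensor-product elements [2, 5]. Karkulik, Melenk and Rieder [12, §1] note that the extension to other elements "is not immediate". See [22] for recent work on stable projections on triangles and tetrahedra.

Estimate (1.1) controls all lower derivatives through the top one. For a given $f$ it can be far above the trivial lower bound $E_{n-k}(f^{(k)})$. In the periodic case, all the corresponding lower bounds can be attained at once, up to a constant (Czipszer and Freud [7]). We prove this for algebraic polynomials, with weights and in every dimension.

### 1.2 Setting

Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For an integrable $w:\Omega\to(0,\infty)$ put $w(E)=\int_{E\cap\Omega}w$. We say that $w$ is of **Jacobi type** if there is $D\ge1$ such that, for all $z\in\Omega$,

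* **(W1)** $D^{-1}w(z)\le w(x)\le Dw(z)$ whenever $|x-z|\le\delta(z)/2$;
* **(W2)** $w(B(z,2\rho))\le D\,w(B(z,\rho))$ for all $\rho>0$.

The following are examples, with arbitrary exponents greater than $-1$:

* $w_{\alpha,\beta}$ on the interval, and products of such weights on the cube;
* $(1-|x|^2)^\alpha$ on the ball;
* $x_1^{\alpha_1}\cdots x_d^{\alpha_d}(1-x_1-\dots-x_d)^{\alpha_0}$ on the simplex;
* $\delta^\alpha$ on any $\Omega$.

Indeed, each has the form $\prod_i\ell_i^{\alpha_i}$ with $\ell_i$ positive and concave, which gives (W1). Condition (W2) follows from the standard estimate $w(B(z,\rho))\asymp\rho^d\prod_i(\ell_i(z)+\rho)^{\alpha_i}$, valid in these examples for $\rho\le\operatorname{diam}\Omega$.

Let $W^k=W^k_p(w)$ be the space of real functions whose weak derivatives of order at most $k$ lie in $L^p(w)$. Put
$$
|g|_k=\sum_{|\gamma|=k}\|\partial^\gamma g\|,\qquad \|g\|_k=\sum_{j=0}^k|g|_j,\qquad E_{n,k}(f)=\inf_{Q\in\Pi_n}|f-Q|_k .
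$$
If $d=1$, then $E_{n,k}(f)=E_{n-k}(f^{(k)})$.

Throughout, $w$ is of Jacobi type and $s\ge1$ is an integer. Constants depend only on $\Omega$, $w$, $p$, the orders of differentiation and fixed auxiliary kernels. They never depend on $n$ or $f$.

### 1.3 New results

**Theorem 1.** Let $1\le p\le\infty$, $n\ge s$ and $f\in W^s$. There is $P\in\Pi_n$ such that
$$
|f-P|_k\le C\,E_{n,k}(f)\qquad\text{for all }0\le k\le s .
$$

**Theorem 2.** Let $1\le p\le\infty$, $n\ge s$ and $f\in W^s$. For $0\le k<s$,
$$
E_{n,k}(f)\le C\,n^{k-s}\sum_{|\gamma|=s}E_{n-s}(\partial^\gamma f).
$$
The same holds for $k=s$ if $1<p<\infty$ or $d=1$.

**Theorem 3.** Let $1<p<\infty$ and $n>s$. Let $S$ be a bounded linear projection of $L^p(w)$ onto $\Pi_{n-s-1}$. Then formula (7.2) below defines a linear projection $L_n$ of $L^p(w)$ onto $\Pi_n$ such that, for $0\le k\le s$ and $f\in W^k$,
$$
\|L_nf\|_k\le C\|S\|\,\|f\|_k,\qquad \|f-L_nf\|_k\le C\|S\|\,E_{n,k}(f).
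$$
One can choose $S$ with $\|S\|\le C$ in each of these cases:

1. $p=2$, with any $\Omega$ and $w$;
2. $\Omega=(-1,1)$ and $w=w_{\alpha,\beta}$, with any $1<p<\infty$.

In Xu's setting, Theorems 1–3 give the following.

**Corollary.** Let $\alpha,\beta>-1$, $1\le p\le\infty$, $n\ge s$ and $f\in W^s_p(w_{\alpha,\beta})$. There is $P\in\Pi_n$ with
$$
\boxed{\ \|f^{(k)}-P^{(k)}\|\le C\,E_{n-k}(f^{(k)})\le C'\,n^{k-s}E_{n-s}(f^{(s)}),\qquad 0\le k\le s.\ }
$$
If $1<p<\infty$ and $n>s$, the map $f\mapsto P$ can be taken to be a linear projection.

Thus (1.1) holds for all $\alpha,\beta>-1$, with degree $n+s$ in place of $2n$.

The first inequality in the box is optimal, up to the constant, for each individual $f$, $n$ and $k$. It is stronger than (1.1) even without a weight. For example, take $p=\infty$ and $f=(1-x)^\lambda$, where $\lambda>s$ is not an integer. By Bernstein's classical estimate $E_n((1-x)^\lambda)\asymp n^{-2\lambda}$, inequality (1.1) gives $n^{-2\lambda+k+s}$, whereas the Corollary gives $n^{-2\lambda+2k}$.

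In several variables, Theorems 1 and 2 give the optimal rates for all orders, all $p$, all convex domains and all Jacobi-type weights. Theorem 3 gives, on any simplex for instance, a projection onto $\Pi_n$ that is stable in $L^2,H^1,\dots,H^s$ at once, uniformly in $n$.

There are two limitations. First, Theorem 2 is not claimed when $k=s$, $d\ge2$ and $p\in\{1,\infty\}$, although Theorem 1 does cover that case. Second, for $p=\infty$ the map in the Corollary cannot be linear, because projections of $C[-1,1]$ onto $\Pi_n$ have norm at least $c\log n$ (Kharshiladze–Lozinskii; see [8]).

### 1.4 Sources of the ideas

The averages in §2 are those of Sobolev's integral representation; see [9]. Polynomial-preserving averages are used in [1, 12] to interpolate polynomial spaces and in [6] to construct Poincaré operators. For two norms, the link between interpolation of subspaces and simultaneous approximation appears in Pisier [18]. The duality argument in §5 is that of Bojarski's lemma [3]. The construction in §7 inserts a projection into a resolution of the identity, a device inspired by Bourgain's work on weighted Hardy spaces [4].

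## 2. Smoothing that preserves the degree

After a translation and a dilation, we may assume that $\overline{B(0,2r)}\subset\Omega\subset B(0,1)$ for some $r>0$. Put $B=B(0,r)$. If $x\in\overline\Omega$, $y\in B$ and $0<t\le1$, then by convexity the point $z=(1-t)x+ty$ lies in $\Omega$ and satisfies
$$
|x-z|\le2t,\qquad \delta(z)\ge rt. \tag{2.1}
$$

For $u\in C_c^\infty(B)$ and $g\in L^1_{\rm loc}(\Omega)$ define
$$
A_t^ug(x)=\int u(y)\,g((1-t)x+ty)\,dy=\int_\Omega t^{-d}u\Big(\frac{z-(1-t)x}{t}\Big)g(z)\,dz. \tag{2.2}
$$
This function is smooth in a neighbourhood of $\overline\Omega$. Fix $N>d$ with $2^N>D$, and put
$$
M_tg(x)=t^{-d}\int_{\{z\in\Omega:\ \delta(z)\ge rt\}}\Big(1+\frac{|x-z|}t\Big)^{-N}|g(z)|\,dz .
$$
By (2.1), $|A_t^ug|\le CM_tg$ on $\overline\Omega$.

**Lemma 1.** For $1\le p\le\infty$ and $0<t\le1$ we have $\|M_tg\|\le C\|g\|$. Consequently $\|A^u_tg\|\le C\|g\|$.

*Proof.* The case $p=\infty$ follows from $N>d$. For $p<\infty$, Hölder's inequality gives $(M_tg)^p\le CM_t(|g|^p)$, so it suffices to treat $p=1$.

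Let $\delta(z)\ge rt$ and $\rho=rt/2$. Decompose $\Omega$ into dyadic annuli about $z$, and use (W2) and then (W1):
$$
\int_\Omega\Big(1+\frac{|x-z|}t\Big)^{-N}w(x)\,dx\le C\sum_{j\ge0}2^{-jN}w(B(z,2^j\rho))\le Cw(B(z,\rho))\le Ct^dw(z).
$$
Fubini's theorem completes the proof. ∎

Differentiating the kernel in (2.2), and integrating by parts in $y$, gives respectively
$$
\partial^\gamma A_t^ug=(1-1/t)^{|\gamma|}A_t^{\partial^\gamma u}g,\qquad
A_t^{\partial^\gamma u}g=(-t)^{|\gamma|}A_t^u\partial^\gamma g. \tag{2.3}
$$
The second identity requires $\partial^\gamma g\in L^1_{\rm loc}$. In that case
$$
\partial^\gamma A_t^ug=(1-t)^{|\gamma|}A_t^u\partial^\gamma g. \tag{2.4}
$$
Placing up to $k$ derivatives on $g$ and the rest on $u$, we obtain from Lemma 1
$$
\|A_t^ug\|_j\le Ct^{k-j}\|g\|_k\qquad(j\ge k). \tag{2.5}
$$
The first form of (2.2) also shows that
$$
A_t^u\Pi_n\subset\Pi_n,\qquad\text{and}\qquad A_t^u\Pi_n\subset\Pi_{n-1}\ \text{ if }\int u=0. \tag{2.6}
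$$

Fix $\psi\in C_c^\infty(B)$ with $\int\psi=1$. Write $A_t=A_t^\psi$ and $A_0=I$. For smooth $g$,
$$
\partial_t^lA_tg(x)=\sum_{|\gamma|=l}\frac{l!}{\gamma!}\int\psi(y)(y-x)^\gamma(\partial^\gamma g)((1-t)x+ty)\,dy. \tag{2.7}
$$
The right side is a linear combination of terms $x^aA_t^u\partial^\gamma g$. Hence its norm is at most $C|g|_l$ for every $g\in W^l$.

We use (2.7) only inside integral identities in $t$, such as Taylor's formula. These identities extend from smooth functions to Sobolev functions. To see this, mollify $g$ on $\lambda\Omega$, with $\lambda<1$ close to $1$. Then pass to the limit using Lemma 1 for the domain $\lambda\Omega$, with $w=1$ and $p=1$.

For $m\ge1$ and $0<h\le1$ define the smoothing operator of order $m$ by
$$
T_h=\sum_{i=1}^m(-1)^{i-1}\binom mi A_{ih/m}.
$$
By (2.6), $T_h\Pi_n\subset\Pi_n$ for every $n$ and $h$.

**Lemma 2.** Let $0\le j,k\le m$ and $g\in W^k$. Then

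(a) $\|T_hg\|_j\le Ch^{k-j}\|g\|_k$ if $j\ge k$;

(b) $\|g-T_hg\|_j\le Ch^{k-j}\|g\|_k$ if $j\le k$.

*Proof.* Part (a) follows from (2.5).

For (b), let $|\gamma|\le j$ and $l=k-j$, and put $F(t)=(1-t)^{|\gamma|}A_t\partial^\gamma g$. By (2.4),
$$
\partial^\gamma(g-T_hg)=\sum_{i=0}^m(-1)^i\binom miF(ih/m).
$$
This $m$-th difference is a fixed linear combination of $l$-th differences of step $h/m$. Each of those is an integral of values of $F^{(l)}$ over a cube $[0,h/m]^l$. By (2.7) and Leibniz's rule, $\|F^{(l)}(t)\|\le C\|g\|_k$. Minkowski's inequality gives (b). ∎

**Lemma 3.** If $0\le k\le n$ and $f\in W^k$, then $\min_{Q\in\Pi_n}\|f-Q\|_k\le CE_{n,k}(f)$.

*Proof.* We have $A_1g=\int\psi g$. Integrating (2.7) with $l=1$ over $0<t<1$ therefore gives
$$
\Big\|g-\int\psi g\Big\|\le C|g|_1 .
$$
Given $g\in W^k$, choose $q\in\Pi_{k-1}$ with $\int\psi\,\partial^\gamma(g-q)=0$ for all $|\gamma|<k$. This is an invertible triangular system for the coefficients of $q$. Repeated use of the displayed inequality gives $\|g-q\|_k\le C|g|_k$. Apply this to $g=f-Q$ for each $Q\in\Pi_n$. ∎

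## 3. Proof of Theorem 1

The idea is to take a best approximation for each order $k$, and to use it only on the range of scales where it is the most accurate.

For $0\le k\le s$ choose $R_k\in\Pi_n$ with
$$
e_k:=\|f-R_k\|_k=\min_{Q\in\Pi_n}\|f-Q\|_k .
$$
Then $e_0\le e_1\le\dots\le e_s$. If $e_0=0$, then $f\in\Pi_n$ and we take $P=f$. So assume $e_0>0$.

Consider the lower convex hull of the points $(k,\log e_k)$, $0\le k\le s$. Let $0=k_0<k_1<\dots<k_J=s$ be the abscissae of its vertices. Write the slope of its $i$-th edge as $\log(1/h_i)$. The slopes are nonnegative, so $0<h_i\le1$. All the points lie on or above the line through each edge. This says that
$$
e_{k_{i-1}}h_i^{k_{i-1}}=e_{k_i}h_i^{k_i}\le e_jh_i^{\,j}\qquad(1\le i\le J,\ 0\le j\le s). \tag{3.1}
$$

Using the operators $T_h$ of order $s$, put
$$
U_0=T_{h_1},\qquad U_i=T_{h_{i+1}}-T_{h_i}\quad(0<i<J),\qquad U_J=I-T_{h_J},
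$$
and define
$$
P=\sum_{i=0}^JU_iR_{k_i}\in\Pi_n .
$$
Since $\sum_iU_i=I$, we have $f-P=\sum_iU_i(f-R_{k_i})$.

Fix $0\le j\le s$. Because $k_0=0$ and $k_J=s$, each index $i$ falls under at least one of the following cases.

* If $i<J$ and $j\ge k_i$, apply Lemma 2(a) to each $T_h$ occurring in $U_i$.
* If $i>0$ and $j\le k_i$, write $U_i$ in terms of the operators $I-T_h$ and apply Lemma 2(b).

In either case,
$$
\|U_i(f-R_{k_i})\|_j\le C\sum_{l\in\{i,i+1\}\cap\{1,\dots,J\}}h_l^{\,k_i-j}e_{k_i}\le Ce_j ,
$$
where the last step is (3.1). Summing over $i$ gives $\|f-P\|_j\le Ce_j$. By Lemma 3, $e_j\le CE_{n,j}(f)$. ∎

## 4. A Jackson inequality

**Lemma 4.** Let $1\le p\le\infty$, $m\ge1$, $n\ge\max(1,m-1)$ and $g\in W^m$. There is $Q\in\Pi_n$ with
$$
\|g-Q\|_k\le Cn^{k-m}\|g\|_m,\qquad 0\le k\le m .
$$

*Proof.* Fix an integer $q$ with $2q\ge N+m+2$. Put
$$
\nu=1+\Big\lfloor\frac{n-m+1}{dq}\Big\rfloor,\qquad h=\frac1\nu .
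$$
Then $h\le\min(1,C/n)$. With $T_h$ of order $m$, put
$$
F=T_hg,\qquad \Phi=\sum_{i=1}^m\sum_{|\gamma|=m}M_{ih/m}\partial^\gamma g .
$$
Lemma 1 gives $\|\Phi\|\le C|g|_m$. By (2.4) and the definition of $M_t$, for $|\gamma|=m$ and $x,z\in\overline\Omega$,
$$
|\partial^\gamma F(z)|\le C\Phi(z)\le C(1+\nu|x-z|)^N\Phi(x).
$$
Let $F_z\in\Pi_{m-1}$ be the Taylor polynomial of $F$ at $z$. The segment $[x,z]$ lies in $\overline\Omega$, so
$$
|F(x)-F_z(x)|\le Ch^m(1+\nu|x-z|)^{N+m}\Phi(x). \tag{4.1}
$$

On $[-\pi,\pi]^d$ take the Jackson kernel
$$
K(\tau)=\prod_{i=1}^dc_\nu\Big(\frac{\sin(\nu\tau_i/2)}{\sin(\tau_i/2)}\Big)^{2q},
$$
where each factor has integral $1$. Each factor is an even trigonometric polynomial of degree $q(\nu-1)$ and is at most $C\nu(1+\nu|\tau_i|)^{-2q}$. Hence
$$
\int K(\tau)(1+\nu|\tau|)^{N+m}\,d\tau\le C. \tag{4.2}
$$

Let $z(\xi)$ be the point of $\overline\Omega$ nearest to $\xi\in\mathbb R^d$. This map is $1$-Lipschitz and fixes $\overline\Omega$. For $x=\cos\theta$, taken coordinatewise, define
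$$
Q_0(x)=\int_{[-\pi,\pi]^d}K(\tau)\,F_{z(\cos(\theta+\tau))}(x)\,d\tau .
$$

We check that $Q_0\in\Pi_n$. Write $F_{z(\xi)}(x)=\sum_{|a|<m}c_a(\xi)x^a$, with continuous $c_a$. The convolution of $K$ with $c_a\circ\cos$ is a trigonometric polynomial that is even, and of degree at most $q(\nu-1)$, in each variable. It is therefore a polynomial in $x$ of total degree at most $dq(\nu-1)\le n-m+1$, as required.

For $x\in\Omega$ we have $|x-z(\cos(\theta+\tau))|\le|\tau|$. So (4.1) and (4.2) give $|F-Q_0|\le Ch^m\Phi$ on $\Omega$. Together with Lemma 2(b), this gives $\|g-Q_0\|\le Ch^m\|g\|_m$.

Finally put $Q=T_hQ_0\in\Pi_n$. By Lemma 2,
$$
\|g-Q\|_k\le\|g-T_hg\|_k+\|T_h(g-Q_0)\|_k\le Ch^{m-k}\|g\|_m. \qquad∎
$$

## 5. Singular integral estimates

Jacobi-type weights need not satisfy the Muckenhoupt $A_p$ condition. The next estimates hold nevertheless, because by (2.1) our averages stay away from the boundary.

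Let $H=L^2((0,1),dt/t)$. For a family of functions $G=(G_t)$ write $|G|_H(x)=\big(\int_0^1|G_t(x)|^2\,dt/t\big)^{1/2}$.

**Lemma 5.** Let $1<p<\infty$, and let $u\in C_c^\infty(B)$ satisfy $\int u=0$. Uniformly in $0<\epsilon<1$ and in measurable $b$ with $|b|\le1$,

(a) $\displaystyle\Big\|\Big(\int_\epsilon^1|A_t^ug|^2\frac{dt}t\Big)^{1/2}\Big\|\le C\|g\|$;

(b) $\displaystyle\Big\|\int_\epsilon^1A_t^uG_t\frac{dt}t\Big\|\le C\big\|\,|G|_H\big\|$;

(c) $\displaystyle\Big\|\int_\epsilon^1b(t)A_t^ug\frac{dt}t\Big\|\le C\|g\|$.

By monotone convergence, (a) also holds for $\epsilon=0$.

*Proof.* **Step 1: the case $w=1$.** Let $\kappa\in C_c^\infty(B(0,3))$ have mean zero. Consider on $\mathbb R^d$ the convolutions
$$
C_t^\kappa g(x)=\int\kappa(v)g(x+tv)\,dv .
$$
For these operators, (a)–(c) in $L^p(\mathbb R^d)$ are classical, with constant $C\|\kappa\|_{C^1}$. We recall why.

For $p=2$, (a) and (c) follow from Plancherel's theorem and the bound $|\hat\kappa(\xi)|\le C\|\kappa\|_{C^1}\min(|\xi|,|\xi|^{-1})$. The corresponding kernels, $H$-valued in (a) and scalar in (c), have gradients bounded by $C\|\kappa\|_{C^1}|x|^{-d-1}$. The Calderón–Zygmund theorem [19, Ch. II, §§2, 5] then gives all $1<p<\infty$. Estimate (b) is dual to (a) for the reflected kernel.

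To pass to $A_t^u$, choose $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $\Omega$. Expand in a Fourier series in $x\in(-\pi,\pi)^d$:
$$
\chi(x)u(x+v)=\sum_{j\in\mathbb Z^d}e^{ij\cdot x}\kappa_j(v).
$$
Each $\kappa_j$ lies in $C_c^\infty(B(0,3))$ and has mean zero. Smoothness in $x$ gives $\sum_j\|\kappa_j\|_{C^1}<\infty$. Extend $g$ by zero outside $\Omega$ and substitute $y=x+v$ in (2.2). This gives
$$
A_t^ug(x)=\sum_je^{ij\cdot x}\,C_t^{\kappa_j}g(x),\qquad x\in\Omega .
$$
Summing over $j$ proves (a)–(c) for $w=1$.

**Step 2: general $w$.** Let $\mathcal K$ be any of the three linear operators. It has values in $H$ in case (a), and acts on $H$-valued functions in case (b). We write $g$ for its argument and $|\cdot|$ for the scalar or $H$-norm, as appropriate.

Take a Whitney decomposition of $\Omega$ into cubes $V$, with centres $c_V$ and side lengths $\ell_V\asymp\delta(c_V)$. Subdivide it a fixed number of times so that $2V\subset B(c_V,\delta(c_V)/2)$. The cubes $2V$ have bounded overlap, and $w\asymp w(c_V)$ on $2V$ by (W1). By (2.1), the sum $\mathcal Kg=\sum_V\mathcal K(g1_V)$ is finite for fixed $\epsilon$.

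For the local parts, Step 1 gives
$$
\Big\|\sum_V1_{2V}|\mathcal K(g1_V)|\Big\|^p\le C\sum_Vw(c_V)\int_V|g|^p\,dx\le C\|g\|^p .
$$

Now let $z\in V$ and $x\in\Omega\setminus2V$. By (2.1), the kernel in (2.2) vanishes unless
$$
\ell_V/4\le|x-z|/2\le t\le\delta(z)/r\le C\ell_V .
$$
Hence there is a fixed $\lambda$ such that, for $x\in\Omega\setminus2V$,
$$
|\mathcal K(g1_V)(x)|\le Ca_V1_{\lambda V}(x),\qquad a_V=\ell_V^{-d}\int_V|g|\,dz .
$$

It remains to bound $\|\sum_Va_V1_{\lambda V}\|$. Let $\eta\ge0$ have norm $1$ in $L^{p'}(w)$, where $p'=p/(p-1)$. Let $\mathcal M$ be the centred maximal operator of the doubling measure $w\,dx$ on $\Omega$. It is bounded on $L^{p'}(w)$. For every $z\in V$, (W2) and (W1) give
$$
\int_{\lambda V\cap\Omega}\eta w\le w(B(z,C\ell_V))\,\mathcal M\eta(z)\le C\ell_V^d\,w(z)\,\mathcal M\eta(z).
$$
Therefore
$$
\sum_Va_V\int_{\lambda V\cap\Omega}\eta w\le C\int_\Omega|g|\,(\mathcal M\eta)\,w\le C\|g\|.
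$$
Duality completes the proof. ∎

## 6. Proof of Theorem 2

Let $f\in W^m$. Apply Taylor's formula to $t\mapsto A_tf$ about $t=1$ and evaluate at $t=0$. By (2.7), this gives Sobolev's representation
$$
f(x)=\mathcal Q_mf(x)+\sum_{|\gamma|=m}\frac m{\gamma!}\int_0^1t^m\!\int\psi(y)(x-y)^\gamma(\partial^\gamma f)((1-t)x+ty)\,dy\,\frac{dt}t, \tag{6.1}
$$
where
$$
\mathcal Q_mf(x)=\sum_{|\gamma|<m}\frac1{\gamma!}\int\psi(y)(x-y)^\gamma\partial^\gamma f(y)\,dy\ \in\Pi_{m-1}.
$$
Integration by parts shows that the coefficients of $\mathcal Q_mf$ are integrals of $f$ against fixed functions in $C_c^\infty(B)$. Since $w$ is bounded below on $B$, the operator $\mathcal Q_m$ extends to $L^p(w)$, and
$$
\|\mathcal Q_mf\|_j\le C\|f\|\qquad\text{for every }j. \tag{6.2}
$$

Now let $f\in W^s$. For $|\gamma|=s$ write
$$
\partial^\gamma f=Q_\gamma+g_\gamma,\qquad Q_\gamma\in\Pi_{n-s},\qquad\|g_\gamma\|=E_{n-s}(\partial^\gamma f),
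$$
and put $\mathcal E=\sum_\gamma\|g_\gamma\|$. Insert this into (6.1) with $m=s$. The terms containing the $Q_\gamma$, together with $\mathcal Q_sf$, form a polynomial $R\in\Pi_n$. After expanding $(x-y)^\gamma$, we see that $f-R$ is a fixed finite linear combination of functions
$$
x^a\int_0^1t^sA_t^ug_\gamma\,\frac{dt}t,\qquad |a|\le s,\quad u\in C_c^\infty(B). \tag{6.3}
$$
Multiplication by $x^a$ is bounded on every $W^j$.

**The case $k<s$.** Split each integral in (6.3) at $t=1/n$. By (2.5), this gives $f-R=f_1+f_2$ with
$$
\|f_1\|_k\le C\mathcal E\int_0^{1/n}t^{s-k}\frac{dt}t\le Cn^{k-s}\mathcal E,\qquad
\|f_2\|_{s+1}\le C\mathcal E\int_{1/n}^1\frac{dt}{t^2}\le Cn\mathcal E .
$$
Lemma 4 with $m=s+1$ provides $Q\in\Pi_n$ with $\|f_2-Q\|_k\le Cn^{k-s}\mathcal E$. Hence $\|f-R-Q\|_k\le Cn^{k-s}\mathcal E$.

**The case $k=s$.** For $d=1$ there is nothing to prove, so let $1<p<\infty$. Put
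$$
F_\epsilon=\int_\epsilon^1t^sA_t^ug_\gamma\,\frac{dt}t .
$$
For $|\mu|\le s$, (2.3) gives
$$
\partial^\mu F_\epsilon=\int_\epsilon^1t^{s-|\mu|}(t-1)^{|\mu|}A_t^{\partial^\mu u}g_\gamma\,\frac{dt}t .
$$
This has norm at most $C\mathcal E$. For $|\mu|<s$ use Lemma 1. For $|\mu|=s$ use Lemma 5(c), noting that $\int\partial^\mu u=0$.

As $\epsilon\to0$, $F_\epsilon$ converges in $L^p(w)$ to the integral in (6.3). By weak compactness in $L^p(w)$, the limit has $W^s$-norm at most $C\mathcal E$. Thus $\|f-R\|_s\le C\mathcal E$. ∎

## 7. Proof of Theorem 3

**A reproducing formula.** Put $\sigma=t/(2-t)$. This maps $(0,1]$ bijectively onto itself, and
$$
\frac t2\le\sigma\le t,\qquad \frac{d\sigma}\sigma=\frac2{2-t}\,\frac{dt}t .
$$
Since $(1-t/2)(1-\sigma)=1-t$ and $(1-t/2)\sigma=t/2$, we have
$$
A_\sigma^uA_{t/2}^vg(x)=\iint u(y)v(y')\,g\Big((1-t)x+t\,\frac{y+y'}2\Big)dy\,dy'.
$$

Let $\phi\in C_c^\infty(B)$ have integral $1$. Take $\psi(y)=2^d(\phi*\phi)(2y)$, which lies in $C_c^\infty(B)$ and has integral $1$. Integration against $\psi$ is then integration against $\phi(y)\phi(y')$ at the point $(y+y')/2$.

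Apply (6.1) with this $\psi$ and $m=s+2$ to a polynomial $f$. Expand $(x-(y+y')/2)^\gamma$ into monomials $x^ay^b(y')^{b'}$, and write $\partial^\gamma=\partial_i\partial^\mu$ with $|\mu|=s+1$. Integrate by parts once in $y$ and $s+1$ times in $y'$. Each integration contributes a factor $-2/t$, so the factor $t^{s+2}$ cancels. We obtain
$$
f=\mathcal Q_{s+2}f+\sum c\,x^a\int_0^1A_\sigma^u\,A_{t/2}^{\partial^\mu v}f\,\frac{dt}t. \tag{7.1}
$$
The sum runs over a fixed finite list of tuples $(c,a,\mu,u,v)$, with $u=\partial_i(y^b\phi)$ and $v=y^{b'}\phi$. In particular,
$$
|a|\le s+2,\qquad|\mu|=s+1,\qquad u,v\in C_c^\infty(B),\qquad\int u=0 .
$$

**The projection.** For $f\in L^p(w)$ define
$$
L_nf=\mathcal Q_{s+2}f+\sum c\,x^a\int_0^1A_\sigma^u\,S\,A_{t/2}^{\partial^\mu v}f\,\frac{dt}t. \tag{7.2}
$$

By Lemma 1, $SA_{t/2}^{\partial^\mu v}f$ stays bounded in the finite-dimensional space $\Pi_{n-s-1}$. On this space $A_\sigma^u=O(\sigma)$ for fixed $n$, because $\int u=0$. So by (2.6) each integral converges absolutely in $\Pi_{n-s-2}$, and it may be differentiated under the integral sign. Since $|a|\le s+2$ and $n\ge s+1$, we have $L_nf\in\Pi_n$.

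If $f\in\Pi_n$, then $A_{t/2}^{\partial^\mu v}f\in\Pi_{n-s-1}$ by (2.3) and (2.6). In that case $S$ acts as the identity in (7.2), and (7.1) gives $L_nf=f$. Thus $L_n$ is a linear projection onto $\Pi_n$.

**Stability.** Let $0\le k\le s$ and $f\in W^k$. Fix one term of (7.2). Write $\mu=\mu'+\mu''$ with $|\mu''|=k$, so that $|\mu'|\ge1$. By (2.3),
$$
G_t:=t^{-k}SA_{t/2}^{\partial^\mu v}f=(-2)^{-k}\,SA_{t/2}^{\partial^{\mu'}v}\partial^{\mu''}f .
$$
By the Marcinkiewicz–Zygmund theorem, a bounded operator on $L^p(w)$ extends with the same norm to the $H$-valued space $L^p(w;H)$. Since $\int\partial^{\mu'}v=0$, Lemma 5(a) therefore gives
$$
\big\|\,|G|_H\big\|\le C\|S\|\,|f|_k .
$$

For $|\gamma|\le k$, (2.3) gives
$$
\partial^\gamma\int_0^1t^kA_\sigma^uG_t\,\frac{dt}t=\int_0^1t^k(1-1/\sigma)^{|\gamma|}A_\sigma^{\partial^\gamma u}G_t\,\frac{dt}t .
$$
The scalar factor is bounded by $2^k$. Also $\int\partial^\gamma u=0$ for every $\gamma$, including $\gamma=0$. Change the variable from $t$ to $\sigma$, apply Lemma 5(b), and let $\epsilon\to0$. It follows that the last expression has norm at most $C\|S\|\,|f|_k$.

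Together with (6.2) and $\|S\|\ge1$, this proves $\|L_nf\|_k\le C\|S\|\,\|f\|_k$. Finally, $f-L_nf=(I-L_n)(f-Q)$ for every $Q\in\Pi_n$. Lemma 3 then gives
$$
\|f-L_nf\|_k\le C\|S\|\,E_{n,k}(f).
$$

**The choice of $S$.** For $p=2$, take the orthogonal projection in $L^2(w)$.

On the interval we use Muckenhoupt's theorem [17]. For $1<p<\infty$ and $\alpha',\beta'>-1$, the Fourier–Jacobi partial sums with parameters $(\alpha',\beta')$ are uniformly bounded on $L^p(w_{\alpha,\beta})$ if
$$
\Big|\frac{\alpha+1}p-\frac{\alpha'+1}2\Big|<\min\Big(\frac14,\frac{\alpha'+1}2\Big)
$$
and the same inequality holds for $\beta,\beta'$. Choose
$$
\alpha'=\frac{2(\alpha+1)}p-1,\qquad\beta'=\frac{2(\beta+1)}p-1 .
$$
Both exceed $-1$, and both left sides vanish. We may therefore take $S$ to be the corresponding partial sum of degree $n-s-1$. ∎
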